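\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A Short Proof of Maximal Unipotent Monodromy for CY Complete Intersections in Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lian, Todorov and Yau showed that the monodromy has a Jordan block of size $n+1$ when an $n$ dimensional Calabi-Yau complete intersection in a toric variety degenerates to a union of toric strata. We prove this by computing one integral in two ways. Integration by parts shows that it has a pole of order $n+1$. Integration along the fibers expresses it through the resolvent of a logarithm of the monodromy. Resolution of singularities is the only deep result needed to produce the block. Semi-stable reduction, Clemens' theory and Hodge theory are not needed.
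\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General Remarks}

Let a family of $n$ dimensional algebraic manifolds degenerate over the center of a disk. A loop around the center acts on the middle cohomology by an operator $T$ whose Jordan blocks have size at most $n+1$. Mirror symmetry calls for Calabi-Yau (CY) families which attain this bound. For toric hypersurfaces, points of maximal degeneracy were found in \cite{HLY} by means of hypergeometric systems. Lian, Todorov and Yau \cite{LTY} then showed that the bound is attained when a CY complete intersection in a nonsingular toric variety degenerates to a union of toric strata. They rely on semi-stable reduction and on Clemens' description of the geometric monodromy \cite{Cl}. Later general results, such as \cite{NX} and \cite{KLSV}, lead to the same conclusion through the limit mixed Hodge structure.

The purpose of this paper is to prove the theorem of \cite{LTY} without those theories. Let $\omega_t$ be the holomorphic volume form of the fiber over $t$, let $\Omega=\frac{dt}{t}\wedge\omega_t$, and consider the integral
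\[
Z(s)=\int|t|^{2s}\,|\Omega|^2
\]
over the total space. On a resolution, the coefficient of $s^{-n-1}$ in $Z$ is a sum of squared absolute values of residues of $\Omega$, and one of these residues is nonzero. On the other hand, the polar part of $Z$ at $s=0$ is that of a matrix coefficient of $(s+A)^{-1}$, where $T=e^{2\pi\ii A}$. A resolvent can have a pole of order $n+1$ only if there is a Jordan block at least that large.

The family, the form $\omega_t$ and the idea of detecting the block by a residue at a point come from \cite{LTY}. The relation between such integrals and monodromy is classical; see Malgrange \cite{Ma} and Barlet \cite{Ba1}, \cite{Ba2}. What we add is the use of the sum of squares at $s=0$, which is valid whatever the multiplicities of the central fiber and the orders of the poles of $\Omega$. Because of this, almost nothing has to be known about the resolution.

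\subsection{Description of the Paper}

In \textbf{Section 2} we fix the terminology and state two classical theorems: Hironaka's theorem, and the upper bound $n+1$ mentioned above.

In \textbf{Section 3} we show that a nonzero residue forces a large Jordan block.

In \textbf{Section 4} we find such a residue for toric complete intersections and obtain the main result, Theorem \ref{main}.

In \textbf{Section 5}, which is not needed for the proof, we compare the argument with earlier work and comment on the number of maximal blocks.

\section{Basic Definitions and Notations}

\subsection{Degenerations and Residues}

\begin{definition}\label{deg}
A normal crossing degeneration is a complex manifold $\mathcal{Y}$ of dimension $n+1$ with a proper holomorphic map $t$ to a disk centered at $0$, such that $t$ is a submersion outside $Y_0=t^{-1}(0)$ and the support of $Y_0$ is a divisor with normal crossings.
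\end{definition}

We rescale $t$ so that the disk has radius greater than $1$, and we write $Y_t$ for the fibers. Every point $p\in Y_0$ is the center of a coordinate polydisk, contained in $\{|t|<1\}$, in which
\[
t=y_0^{a_0}\cdots y_n^{a_n},\qquad a_j\geq0 .
\]
We call this an \emph{adapted chart}, and we call $p$ a \emph{corner} if all the $a_j$ are positive. An adapted chart contains no corner except possibly its center.

\begin{definition}\label{res}
An $(n+1)$-form $\Omega$ on $\mathcal{Y}$ has poles only along $Y_0$ if $t^m\Omega$ is holomorphic for some integer $m\geq1$. In an adapted chart centered at $p$ write
\[
\Omega=t^{-m}g\,dy_0\wedge\dots\wedge dy_n=f\,\frac{dy_0}{y_0}\wedge\dots\wedge\frac{dy_n}{y_n}.
\]
The residue $\Res_p\Omega$ in this chart is the constant term of the Laurent series $f$.
\end{definition}

Here $g$ is holomorphic and $f=t^{-m}y_0\cdots y_n\,g$. If some $a_j$ is zero, then $y_j$ occurs with positive exponent in every term of $f$. So the residue vanishes unless $p$ is a corner. At a corner it is the coefficient of $\prod_j y_j^{ma_j-1}$ in $g$.

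\begin{notation}
For a holomorphic form $\eta$ of top degree $d$ we put $|\eta|^2=c_d\,\eta\wedge\bar\eta$, where $c_d=\ii^{d^2}(2\pi)^{-d}$. In one variable, $|dy|^2$ is Lebesgue measure divided by $\pi$.
\end{notation}

The smooth fibers form a locally trivial $C^\infty$ bundle. The \emph{monodromy operator} $T$ on $H=H^n(Y_1,\C)$ is transport once around the unit circle, clockwise. Reversing the loop or passing to homology does not affect the sizes of its Jordan blocks. The operator $T$ preserves the Hermitian form
\[
\langle\alpha,\beta\rangle=c_n\int_{Y_1}\alpha\wedge\bar\beta ,
\]
which is nondegenerate by Poincar\'e duality. Its signature will play no role.

\subsection{Two Classical Theorems}

\begin{theorem}[Resolution of singularities \cite{Hi}]\label{hir}
Let $U$ be a nonsingular dense Zariski open subset of a reduced complex algebraic variety $W$, and let $S\subset U$ be a nonsingular divisor. There is a proper morphism from a nonsingular variety $\mathcal{Y}$ to $W$ which is an isomorphism over $U$, such that $\mathcal{Y}\setminus U$ is a divisor whose union with the closure of $S$ has simple normal crossings.
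\end{theorem}

\begin{theorem}[Monodromy theorem \cite{Ka}, \cite{La}]\label{mon}
For a smooth proper algebraic family over a punctured curve, the local monodromy on $H^n$ satisfies $(T^N-id)^{n+1}=0$ for some $N\geq1$.
\end{theorem}

Theorem \ref{mon} is also quoted in \cite{LTY}. We use it only as an upper bound, after the block has been found.

\section{A Criterion for a Jordan Block of Maximal Size}

\subsection{Statement of the Criterion}

\begin{theorem}\label{crit}
Let $\mathcal{Y}$ be a normal crossing degeneration and let $\Omega$ be an $(n+1)$-form with poles only along $Y_0$. If the residue of $\Omega$ in some adapted chart is nonzero, then $T$ has a Jordan block with eigenvalue $1$ and size at least $n+1$.
\end{theorem}

\textbf{Proof of Theorem \ref{crit}:} For $\operatorname{Re}s$ large, define
\[
Z(s)=\int_{0<|t|<1}|t|^{2s}\,|\Omega|^2 .
\]
It is enough to prove the next two lemmas.

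\begin{lemma}\label{local}
$Z$ extends meromorphically to a half plane $\operatorname{Re}s>-\varepsilon$, with $\varepsilon>0$, and has a pole of order $n+1$ at $s=0$.
\end{lemma}

\begin{lemma}\label{global}
$Z$ extends meromorphically to $\C$. The order of its pole at $s=0$ is at most the largest size of a Jordan block of $T$ with eigenvalue $1$.
\end{lemma}

\subsection{Integration in Charts}

\textbf{Proof of Lemma \ref{local}:} We start with one variable $y$. For an integer $b\geq1$ and $\operatorname{Re}\sigma$ large,
\[
\partial^{b}\bar\partial^{\,b-1}\bigl(|y|^{2\sigma}/\bar y\bigr)=\sigma(\sigma-1)^2\cdots(\sigma-b+1)^2\,|y|^{2(\sigma-b)} .
\]
So for $\psi\in C_c^\infty(\C)$ integration by parts gives
\begin{equation}\label{parts}
\sigma\int|y|^{2(\sigma-b)}\psi\,|dy|^2=\frac{-1}{\prod_{l=1}^{b-1}(\sigma-l)^2}\int\frac{|y|^{2\sigma}}{\bar y}\;\partial(\partial\bar\partial)^{b-1}\psi\;|dy|^2 .
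\end{equation}
The integral on the right is holomorphic for $\operatorname{Re}\sigma>-1/2$. By the Cauchy-Pompeiu formula, the value of the right side at $\sigma=0$ is
\begin{equation}\label{value}
(\partial\bar\partial)^{b-1}\psi(0)\big/\bigl((b-1)!\bigr)^2 .
\end{equation}

Cover $Y_0$ by finitely many adapted charts with distinct centers, including the chart with nonzero residue. Choose a smooth function $\phi$ with compact support in each chart, so that these functions add up to $1$ near $Y_0$. A corner lies in only one of the charts, so the corresponding $\phi$ equals $1$ near it. Up to an entire function, $Z(s)$ is the sum over the charts of
\[
\int\prod_{j=0}^n|y_j|^{2(a_js-ma_j)}\;\phi\,|g|^2\;|dy_0\wedge\dots\wedge dy_n|^2 .
\]
Apply (\ref{parts}) in each variable with $a_j>0$, taking $\sigma=a_js$ and $b=ma_j$. This continues the integral meromorphically to $\operatorname{Re}s>-\varepsilon$, and the order of its pole at $0$ is at most the number of such variables. Hence only charts centered at corners contribute to $s^{-n-1}$.

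Near a corner $p$ we have $\phi|g|^2=g\bar g$ with $g$ holomorphic. Applying (\ref{value}) in all the variables therefore gives the squared absolute value of the coefficient of $\prod_jy_j^{ma_j-1}$ in $g$. Consequently
\begin{equation}\label{squares}
\lim_{s\to0}s^{n+1}Z(s)=\sum_{\text{corners }p}\frac{|\Res_p\Omega|^2}{a_0(p)\cdots a_n(p)}>0 .
\end{equation}
This establishes Lemma \ref{local}. $\blacksquare$

\subsection{Integration along the Fibers}

\textbf{Proof of Lemma \ref{global}:} There are three steps.

\textbf{1.} \emph{A self-adjoint logarithm.} Cut $\C$ along a ray from the origin which contains neither $1$ nor an eigenvalue of $T$. On the cut plane let $\ell(\lambda)=\frac{1}{2\pi\ii}\log\lambda$, with $\ell(1)=0$, and put $A=\ell(T)$. Then $T=e^{2\pi\ii A}$. No nonzero integer is an eigenvalue of $A$, and the Jordan blocks of $A$ with eigenvalue $0$ have the same sizes as those of $T$ with eigenvalue $1$.

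The numbers $\bar\lambda$ and $1/\lambda$ have the same argument, so $\overline{\ell(\bar\lambda)}=\ell(1/\lambda)$. Taking adjoints for $\langle\,,\rangle$ and using $T^*=T^{-1}$, we get $A^*=\ell\bigl((T^*)^{-1}\bigr)=A$.

\textbf{2.} \emph{The periods.} For $t\neq0$ the equation $\Omega=\frac{dt}{t}\wedge\omega_t$ defines a holomorphic $n$-form $\omega_t$ on $Y_t$. Write $t=e^{2\pi\ii\tau}$, and let $v(\tau)\in H$ be the class of $\omega_t$, transported along the segment from $\tau$ to $0$. If $P(t)$ is a local period of $\omega_t$, then $P(t)\,dt/t$ is a fiber integral of the closed form $\Omega$. Hence it is closed, which means that $P$ is holomorphic. So $v$ is holomorphic. Since $v(\tau+1)=Tv(\tau)$, the function
\[
u(t)=e^{-2\pi\ii\tau A}\,v(\tau)
\]
is single valued and holomorphic on the punctured disk.

We claim that $u$ has at most a pole at $0$. The field $-r\,\partial/\partial r$, where $r=|t|$, lifts locally to a smooth vector field on $\mathcal{Y}$. This is clear outside $Y_0$, and in an adapted chart we may take $-a_j^{-1}|y_j|\,\partial/\partial|y_j|$ for any $j$ with $a_j>0$. A partition of unity gives a global lift $\xi$. Its flow $\Phi_h$, $h\geq0$, maps the compact set $K=\{|t|\leq1\}$ into itself and carries $Y_t$ to $Y_{e^{-h}t}$.

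Fix a Riemannian metric and let $C\geq1$ bound $\|d\Phi_h\|$ on $K$ for $0\leq h\leq1$. The chain rule gives $\|d\Phi_h\|\leq C^{h+1}$ for all $h\geq0$. So a cycle carried radially from the unit circle to $Y_t$ has volume bounded by a constant times a power of $1/|t|$. Moreover $\omega_t$ is the restriction of $-\iota_\xi\Omega$, so its norm is $O(|t|^{-m})$. Thus on the half strip $0\leq\operatorname{Re}\tau\leq1$, $\operatorname{Im}\tau\geq0$, the vector $v(\tau)$ grows at most like a power of $1/|t|$. The same is true of $e^{-2\pi\ii\tau A}$, and the claim follows. We write $u(t)=\sum_{j\geq j_0}u_jt^j$ with $j_0\leq0$.

\textbf{3.} \emph{The resolvent.} Since $A^*=A$ and $2\pi\ii(\tau-\bar\tau)=2\log|t|$,
\[
\int_{Y_t}|\omega_t|^2=\langle e^{2\pi\ii\tau A}u(t),e^{2\pi\ii\tau A}u(t)\rangle=\langle|t|^{2A}u(t),u(t)\rangle .
\]
Multiply by $|t|^{2s}|dt/t|^2$ and integrate over the unit disk. Integration over $\arg t$ removes the cross terms. For $\operatorname{Re}s$ large we obtain
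\begin{equation}\label{resolvent}
Z(s)=\sum_{j\geq j_0}\int_0^1\langle r^{2(s+j+A)}u_j,u_j\rangle\,\frac{2\,dr}{r}=\sum_{j\geq j_0}\langle(s+j+A)^{-1}u_j,u_j\rangle .
\end{equation}
The $u_j$ decay geometrically, because our disk has radius greater than $1$. So the last series is meromorphic on $\C$. By step 1, only the term $j=0$ can be singular at $s=0$. Finally, the order of the pole of $(s+A)^{-1}$ at $0$ is the largest size of a Jordan block of $A$ with eigenvalue $0$. This establishes Lemma \ref{global}, and with it Theorem \ref{crit}. $\blacksquare$

\section{Application to Complete Intersections in Toric Varieties}

\subsection{The Family and the Main Theorem}

Let $V$ be a nonsingular complete toric variety of dimension $n+k$, where $n,k\geq1$. Each ray $\rho$ of its fan gives a toric divisor $D_\rho$, with homogeneous coordinate $x_\rho$. Let $I_1,\dots,I_k$ be a partition of the set of rays. Put $M_i=\prod_{\rho\in I_i}x_\rho$ and choose sections
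\[
F_i\in H^0\Bigl(V,\mathcal{O}_V\bigl(\textstyle\sum_{\rho\in I_i}D_\rho\bigr)\Bigr).
\]
Assume that the subscheme $X=\{F_1=\dots=F_k=0\}$ is nonempty and nonsingular of codimension $k$. Define $\mathcal{X}\subset V\times\C$, with fibers $X_t$, by
\[
G_i:=M_i-tF_i=0,\qquad i=1,\dots,k .
\]

\begin{theorem}\label{main}
For small $t\neq0$ the fiber $X_t$ is nonsingular of dimension $n$, and the monodromy $T$ around $t=0$ on $H^n(X_t,\C)$ has a Jordan block of size $n+1$ with eigenvalue $1$. Moreover, for some $N\geq1$,
\[
(T^N-id)^{n+1}=0\qquad\text{and}\qquad(T^N-id)^n\neq0 .
\]
\end{theorem}

This is the theorem of \cite[Section 6]{LTY}, and $V=\mathbb{P}^{n+k}$ gives the case treated in \cite[Section 5]{LTY}. The reflexivity hypothesis made there is not needed. The $F_i$ need not be generic; for instance, they may vanish at the torus fixed points.

\subsection{Proof of Theorem \ref{main}}

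We first find an algebraic torus in $X_0$ on which the volume form is the invariant one. Then we show that the closure of this torus in a resolution passes through a point with nonzero residue.

Call a point of $\mathcal{X}$ \emph{regular} if the differentials of $G_1,\dots,G_k$ along $V$ are independent there. At such a point $\mathcal{X}$ is nonsingular and $t$ is a submersion.

\begin{lemma}\label{torus}
\textbf{i.} All but finitely many fibers consist of regular points.

\textbf{ii.} There are an algebraic relative $n$-form $\omega$ without poles on the set of regular points, and a Zariski open subset $O\cong(\C^*)^n$ of $X_0$ consisting of regular points, such that
\[
\omega|_O=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}.
\]
\end{lemma}

\textbf{Proof of Lemma \ref{torus}:} Homogenizing in $t$ gives a proper family over $\mathbb{P}^1$ whose fiber at $\infty$ is $X$. The image of its nonregular points is Zariski closed and misses $\infty$. So it is finite, which proves \textbf{i}.

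The image of the whole family is also Zariski closed, and it contains a neighborhood of $\infty$ by the implicit function theorem. Hence $X_0$ is nonempty. Being complete and torus invariant, $X_0$ contains a fixed point. In the standard chart $\C^{n+k}$ centered at that point, $M_1\cdots M_k$ is the product of all the coordinates, and each $M_i$ vanishes at the origin. Choose a coordinate $w_i$ dividing $M_i$ for each $i$, and call the remaining coordinates $z_1,\dots,z_n$. The part of $X_0$ in this chart where $z_1\cdots z_n\neq0$ is
\[
O=\{w_1=\dots=w_k=0,\ z_1\cdots z_n\neq0\}\cong(\C^*)^n .
\]
At $t=0$ the matrix $(\partial G_i/\partial w_j)$ is diagonal with determinant $z_1\cdots z_n$. So the points of $O$ are regular.

Since $\sum_\rho D_\rho$ is anticanonical, the form $dw\wedge dz/(G_1\cdots G_k)$ has the same shape, up to sign, in every standard chart of $V$. Let $\omega$ be its Poincar\'e residue along $G_1=\dots=G_k=0$. It is defined at every regular point, and near $O$ it equals $dz_1\wedge\dots\wedge dz_n/\det(\partial G_i/\partial w_j)$. Setting $t=0$ gives \textbf{ii}. $\blacksquare$

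\medskip

Let $B$ be $\C$ with the nonzero exceptional values in part \textbf{i} removed. Let $U$ be the union of $O$ and the fibers over $B\setminus\{0\}$. It is a nonsingular Zariski open subset of $\mathcal{X}$, and $O$ is a nonsingular divisor in it. Apply Theorem \ref{hir} with $S=O$ and with $W$ the closure of $U$ in $V\times B$. Over a small disk we obtain a normal crossing degeneration $\mathcal{Y}$, with $Y_t=X_t$ for $t\neq0$. The closure $E$ of $O$ is a compact nonsingular component of $Y_0$, and $E\setminus O$ lies in the other components.

The rational form $\Omega=\frac{dt}{t}\wedge\omega$ on $\mathcal{Y}$ has poles only along $Y_0$. Along $E$ its pole is simple, with Poincar\'e residue $\omega|_O$.

\begin{lemma}\label{corner}
There is a point $p\in E$ with $\Res_p\Omega\neq0$.
\end{lemma}

\textbf{Proof of Lemma \ref{corner}:} For $l=1,2,\dots$ let $q_l\in O$ be the point with coordinates $z_j=\exp(l^j)$. Let $p\in E$ be an accumulation point of this sequence. Take an adapted chart centered at $p$ in which $E=\{y_0=0\}$. In this chart the rational functions $z_j$ on $E$ have no zeros or poles outside $y_1\cdots y_n=0$. Therefore
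\[
z_j=e_j\,y_1^{c_{j1}}\cdots y_n^{c_{jn}},
\]
where $c$ is an integer matrix and the $e_j$ are holomorphic and nonzero near $p$.

Suppose that $\det c=0$. Then $z_1^{\nu_1}\cdots z_n^{\nu_n}$ is holomorphic and nonzero at $p$ for some nonzero $\nu\in\mathbb{Z}^n$. But its value at $q_l$ is $\exp(\nu_1l+\dots+\nu_nl^n)$, which tends to $0$ or to $\infty$. So $\det c\neq0$.

Taking logarithmic derivatives of the $z_j$, we find
\[
\omega|_O=f_0\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n},
\]
with $f_0$ holomorphic at $p$ and $f_0(p)=\det c$. Because the pole of $\Omega$ along $E$ is simple, the series $f$ of Definition \ref{res} has no negative powers of $y_0$, and $f|_{y_0=0}=f_0$. Its constant term is thus $\det c\neq0$. $\blacksquare$

\medskip

By Lemma \ref{corner} and Theorem \ref{crit}, $T$ has a Jordan block with eigenvalue $1$ and size at least $n+1$. Hence $(T^N-id)^n\neq0$ for every $N\geq1$. Theorem \ref{mon} gives an $N$ with $(T^N-id)^{n+1}=0$, so the size is exactly $n+1$. The proof of Theorem \ref{main} is complete. $\blacksquare$

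\section{Comparisons}

\subsection{Relationship with Earlier Proofs}

Theorem \ref{crit} contains the criterion of \cite[Section 5.1]{LTY}, where the fibers are K\"ahler and the form has logarithmic poles. There the residue shows that a vanishing torus is not homologous to zero, and Clemens' theory \cite{Cl} is then quoted to build a Jordan chain on that torus. Formulas (\ref{squares}) and (\ref{resolvent}) replace that theory. Since $\mathcal{X}$ is usually singular, either criterion must be applied on a resolution, and Lemma \ref{corner} shows that a nonzero residue is still present there.

Two other routes are available today. One computes the dimension of the essential skeleton and applies the theorem of Nicaise and Xu \cite[Theorem 4.1.10]{NX}. To locate the skeleton one has to know that $\Omega$ acquires no higher order poles on a resolution, which for arbitrary $F_i$ is an instance of inversion of adjunction. The other uses the fact that $X_0$ has Du Bois singularities to compare the weight zero part of its cohomology with that of the limit, as in \cite{KLSV}. Both routes pass to Jordan blocks by the theorems of Schmid \cite{Sc} and Steenbrink \cite{St} on the limit mixed Hodge structure. None of these results enters Sections 3 and 4.

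\subsection{Relationship with Zeta Integrals}

The continuation of integrals like $Z(s)$ by resolution of singularities is due to Bernstein and Gelfand \cite{BG} and to Atiyah \cite{At}. Lemma \ref{global} is a form of the known principle that monodromy controls their poles \cite{Ma}, \cite{Ba1}. Its second step is the regularity theorem for periods, which we reproved for completeness. The closest work known to us is \cite{Ba2}, which studies this integral for a proper map and a holomorphic form by means of Bernstein polynomials. A Hodge theoretic study of such poles is in \cite{DLY}. Poles of maximal order of the topological zeta function are related to Jordan blocks in \cite{MTV}.

The rightmost pole of $Z$ corresponds to the leading term of $\int_{Y_t}|\omega_t|^2$ as $t\to0$, which is determined in \cite{KS}, \cite{CT}, \cite{BJ} and \cite{EFM}. We never decide whether $s=0$ is the rightmost pole, since (\ref{squares}) holds in either case.

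\subsection{The Number of Maximal Blocks}

Theorem \ref{main}, like the criterion of \cite{LTY}, asserts the existence of a maximal block. There can be several if $X$ is disconnected, as for two disjoint cubic curves in $\mathbb{P}^1\times\mathbb{P}^2$. If $X$ is connected there is exactly one, by the following standard upper bound.

For a projective family, the monodromy weight filtration $W$ and the limit Hodge filtration form a mixed Hodge structure on $H^n$ \cite[Theorem 6.16]{Sc}. The number of blocks of size $n+1$ is the dimension of $Gr^W_{2n}$. This space has type $(n,n)$, so its dimension is at most $h^{n,0}(X_t)$. If the family is not projective, we apply this to a nonsingular projective variety mapping birationally onto the generic fiber. It has the same $h^{n,0}$, and its cohomology contains $H^n(X_t)$ as an invariant subspace. In our case $\omega$ trivializes the canonical bundle of $X_t$, so $h^{n,0}(X_t)=1$ when $X$ is connected. General formulas for the number of maximal blocks are given in \cite{DS}.

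\end{document}
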